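\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.2cm,bottom=3.2cm,left=2.8cm,right=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}

\begin{document}
\title[Stability of Hessian eigenvalue estimates]{A short proof of the stability of the Faber--Krahn inequality for Hessian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorems of Della Pietra and Gavitone for the eigenvalue of the Hessian operator $S_k$, $1\le k\le n$. A single comparison between the rearranged eigenfunction and the eigenfunction of the ball replaces the energy estimates and the a priori volume bounds, for all $k$ at once. We correct one misprinted exponent and obtain somewhat better rates.
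\end{abstract}
\maketitle

\section{Introduction}
This note concerns the eigenvalue $\lambda_k(\Omega)$ of the $k$-Hessian operator, that is, the positive number for which
\begin{equation}\label{eig}
S_k(D^2u)=\lambda_k(\Omega)(-u)^k\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
has a negative $k$-convex solution. Here $\Omega\subset\R^n$ is a smooth convex domain and $S_k$ is the $k$-th elementary symmetric function of the eigenvalues. Thus $k=1$ gives the Laplacian and $k=n$ the Monge--Amp\`ere operator. When $u$ has convex level sets, one has the Faber--Krahn inequality
\begin{equation}\label{fk}
\lambda_k(\Omega)\ge\lambda_k(\Omega^*_{k-1}),
\end{equation}
where the ball $\Omega^*_{k-1}$ has the same $(k-1)$-th quermassintegral as $\Omega$ (see \cite{Ga}).

For $k=1$, the stability of \eqref{fk} goes back to Melas \cite{Me} and to Hansen and Nadirashvili \cite{HN}; later work is surveyed in \cite{BD}. Della Pietra and Gavitone \cite{DG} treated all $k$. They showed that if
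\begin{equation}\label{small}
\lambda_k(\Omega)\le(1+\eps)\lambda_k(\Omega^*_{k-1}),
\end{equation}
then the interior deficiency, the exterior deficiency and the Hausdorff asymmetry of $\Omega$ are bounded by powers of $\eps$. More recently, Masiello and Salerno \cite{MS} proved quantitative P\'olya--Szeg\H o and comparison inequalities for $k<n$, with an application to \eqref{fk}. These inequalities are stated for convex functions, whereas here only the level sets are assumed convex. A quantitative comparison theorem for $k=n$ is given in \cite{PS}.

The proof in \cite{DG} rests on three lemmas, each proved once for $k=n$ and once for $k<n$. They are a truncation estimate, an estimate of the loss of energy under symmetrization, and a lower bound for $|\Omega|$, which for $k<n$ splits into three further cases. Our aim is to do without all of them. We normalize $u$ so that its rearrangement is just dominated, in an integral sense, by the eigenfunction of the ball. One integration of the equation then shows that the level sets have isoperimetric deficit $O(\eps)$ on average with respect to their radius (Lemma \ref{key}). The rest is convex geometry (Lemma \ref{geo}). Neither the Rayleigh quotient, nor the P\'olya--Szeg\H o principle, nor \eqref{fk} enters the proof.

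The ingredients have the following origins. The differential inequality \eqref{ode} is the one behind the comparison theorems of Talenti \cite{Ta} and Tso \cite{Ts}; see also \cite{BT}. Comparing integrals of rearranged eigenfunctions is Chiti's idea \cite{Ch}, and passing to an extremal ratio is the device behind Barta's inequality \cite{Ba}. The selection of one nearly round level set comes from \cite{Me,HN,DG}, and as in \cite{DG} we measure roundness by the inequality of Groemer and Schneider \cite{GS}. For the torsion function of the Laplacian, Guerra, Machado and Ramos \cite{GMR} also average the deficit over the radius, by means of an exact identity.

One exponent in \cite[Theorem 4.1]{DG} is printed as a maximum of two numbers, while the proof given there yields their minimum. With the maximum, the bound on the interior deficiency is false in general (Remark \ref{counter}). We prove that bound in its corrected form, and the other bounds as printed, with $\delta_H$ normalized as in Section 2.4.

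Section 2 collects the classical facts that we need. Section 3 contains the two lemmas, valid for every $k$, and the result for the Monge--Amp\`ere operator. Section 4 deduces the case $k<n$ from the same lemmas.

\section{Notation and preliminaries}
Throughout, $n\ge2$, $1\le k\le n$, and
\begin{equation}\label{dom}
\Omega\subset\R^n\text{ is bounded, open and convex, and $\partial\Omega$ is $C^2$ with positive Gauss curvature.}
\end{equation}
We write $B_r=\{|x|<r\}$ and $\omega_n=|B_1|$. The letters $c,C$ denote positive constants depending only on $n$ and $k$, and ``small'' means smaller than such a constant. Radial functions are identified with their profiles.

\subsection{Quermassintegrals and mean radii}
For this subsection see \cite{Sc}. The quermassintegrals of a bounded convex set $K$ are defined by $|K+\rho B_1|=\sum_{i=0}^n\binom ni W_i(K)\rho^i$. They are monotone under inclusion and continuous in the Hausdorff distance $d$. Moreover $W_0(K)=|K|$, $W_n(K)=\omega_n$ and $W_i(B_r)=\omega_nr^{n-i}$. In terms of the mean radii $\zeta_i=(W_i/\omega_n)^{1/(n-i)}$, the Aleksandrov--Fenchel inequalities read
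\begin{equation}\label{af}
\zeta_0(K)\le\zeta_1(K)\le\dots\le\zeta_{n-1}(K).
\end{equation}
The ball $\Omega^*_i$ is $B_{\zeta_i(\Omega)}$. Kubota's formula states that, for $1\le m\le n$,
\begin{equation}\label{kubota}
W_{n-m}(K)=\frac{\omega_n}{\omega_m}\int\Ha^m(K|E)\,dE.
\end{equation}
Here $dE$ is the invariant probability measure on $m$-dimensional linear subspaces, and $K|E$ is the orthogonal projection of $K$ onto $E$.

\subsection{The eigenvalue problem}
A function is $k$-convex if $S_j(D^2u)\ge0$ for $1\le j\le k$. We take from \cite{Li,Wa} that \eqref{eig} has a negative $k$-convex solution $u\in C^2(\Omega)\cap C(\overline\Omega)$, unique up to a positive factor. The equation is elliptic in $\Omega$, so $u$ is smooth there. Also $\lambda_k(t\Omega)=t^{-2k}\lambda_k(\Omega)$.

By uniqueness, the eigenfunction of $B_1$ is radial. We denote it by $-\varphi$, with $\varphi(0)=1$, and we set
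\[
\Lambda=\lambda_k(B_1),\qquad F(r)=\int_{B_r}\varphi^k\,dx.
\]
Since $-\varphi$ is subharmonic, $\varphi$ is nonincreasing in the radius. In particular $0\le\varphi\le1$.

\subsection{Level sets and rearrangement}\label{levels}
Let $\zeta_{k-1}(\Omega)=1$, let $u$ solve \eqref{eig}, and put $M=\max(-u)$. Assume that the sets $\Omega_t=\{-u>t\}$ are convex. This is automatic for $k=n$.

We first check that these sets can be parametrized by their mean radius. Since $S_k(D^2u)>0$, the rank of $D^2u$ is at least $k$ in $\Omega$. Suppose that $Du(x)=0$ and $t=-u(x)\in(0,M)$. A hyperplane through $x$ leaves $\Omega_t$ on one side, and on the other side $u\ge u(x)$; hence $D^2u(x)\ge0$. On the segments from $x$ to $\Omega_t$ we have $u\le u(x)$, so the quadratic form $D^2u(x)$ vanishes on an open cone. Thus $D^2u(x)=0$, which is impossible. Therefore $\Sigma_t=\partial\Omega_t$ is smooth for $0<t<M$. Next, $Du$ vanishes on the convex set $\{-u=M\}$, so the directions of this set lie in the kernel of $D^2u$. Its dimension is then at most $n-k$, and its quermassintegral $W_{k-1}$ is zero by \eqref{kubota}.

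Let $H_{k-1}\ge0$ be the normalized $(k-1)$-th mean curvature of $\Sigma_t$, and let $d\mu_t=\frac1nH_{k-1}\,d\Ha^{n-1}$. We have the classical identities (see \cite{Re,Ts})
\begin{equation}\label{reilly}
\begin{gathered}
\mu_t(\Sigma_t)=W_k(\Omega_t),\qquad
\int_{\Omega_t}S_k(D^2u)\,dx=\binom nk\int_{\Sigma_t}|Du|^k\,d\mu_t,\\
-\frac{d}{dt}W_{k-1}(\Omega_t)=(n-k+1)\int_{\Sigma_t}|Du|^{-1}\,d\mu_t.
\end{gathered}
\end{equation}
Consequently $t\mapsto\zeta_{k-1}(\Omega_t)$ has a continuous negative derivative and maps $(0,M)$ onto $(0,1)$. Let $w$ be its inverse, with $w(0)=M$ and $w(1)=0$. Then $-w$ is the $(k-1)$-symmetrand of $u$. We write
\[
K_r=\Omega_{w(r)},\qquad\text{so that}\qquad \zeta_{k-1}(K_r)=r,\qquad 0<r<1.
\]

For $t=w(r)$, the last identity in \eqref{reilly} becomes $\int|Du|^{-1}d\mu_t=W_k(B_r)/|w'(r)|$. H\"older's inequality $\mu_t(\Sigma_t)^{k+1}\le\int|Du|^kd\mu_t\,\big(\int|Du|^{-1}d\mu_t\big)^k$ and \eqref{eig} now give
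\begin{equation}\label{ode}
\binom nk\frac{W_k(K_r)^{k+1}}{W_k(B_r)^k}\,|w'(r)|^k\le\lambda_k(\Omega)\int_{K_r}(-u)^k\,dx.
\end{equation}
For the ball, H\"older's inequality is an equality, and so
\begin{equation}\label{ball}
\binom nkW_k(B_r)\,|\varphi'(r)|^k=\Lambda F(r).
\end{equation}
In particular $|\varphi'(r)|\ge c$ and $\varphi(r)\ge c(1-r)$ for $\frac12\le r<1$.

Finally, let $\rho=\zeta_0(K_r)$. By \eqref{af} we have $|\Omega_t|\le|\{w>t\}|$, and hence
\[
|K_r\cap\Omega_t|\le\min\{|B_\rho|,|\{w>t\}|\}=|B_\rho\cap\{w>t\}|.
\]
Integrating against $kt^{k-1}dt$, we obtain
\begin{equation}\label{hl}
\int_{K_r}(-u)^k\,dx\le\int_{B_{\zeta_0(K_r)}}w^k\,dx.
\end{equation}

\subsection{Deficiencies and isoperimetric deficit}
Let $r_\Omega$ and $R_\Omega$ be the inradius and the circumradius of $\Omega$, and let $R=\zeta_{k-1}(\Omega)$. Following \cite{DG}, the interior deficiency, the exterior deficiency and the Hausdorff asymmetry are
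\[
d_k(\Omega)=1-\frac{r_\Omega}R,\qquad D_k(\Omega)=\frac{R_\Omega}R-1,\qquad
\delta_H(\Omega)=\inf_{x\in\R^n}d(\Omega,\Omega^*_{n-1}+x).
\]
As $\delta_H$ is a length, we estimate $\delta_H/R$; in \cite{DG} the scale is fixed by taking $W_{k-1}(\Omega)=1$. By the monotonicity of $\zeta_{n-1}$,
\begin{equation}\label{sandwich}
R=1\ \text{ and }\ B_{1-\tau}\subset\Omega\subset B_{1+\tau}\quad\Longrightarrow\quad D_k(\Omega)\le\tau,\quad\delta_H(\Omega)\le2\tau.
\end{equation}

We use the inequality of Groemer and Schneider \cite{GS} in its scale invariant form (see also \cite[Section 2.1]{MS}). Let $K$ be bounded, open and convex, and let $B_K$ be the ball of radius $\zeta_{n-1}(K)$ centered at the Steiner point of $K$. Then, for $0\le i<j\le n-1$,
\begin{equation}\label{gs}
\left(\frac{d(K,B_K)}{\zeta_{n-1}(K)}\right)^{\frac{n+3}2}\le C\left[\left(\frac{\zeta_j(K)}{\zeta_i(K)}\right)^{(n-i)(n-j)}-1\right].
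\end{equation}

\section{The case of the Monge--Amp\`ere operator}
\begin{theo}\label{ma}
Let $\Omega$ satisfy \eqref{dom}, and let \eqref{small} hold with $k=n$ and $\eps>0$ small. Then
\[
d_n(\Omega)\le C\eps^{\frac2{3n+5}},\qquad D_n(\Omega)+\frac{\delta_H(\Omega)}R\le C\eps^{\frac2{n^2+3n+4}}.
\]
\end{theo}

\begin{rem}
This contains \cite[Theorem 3.1]{DG}. The exponents there are $\frac1{2n+2}$ for $d_n$ and $\frac1{(n+1)(n+3)}$ for $D_n$ and $\delta_H$, except that $D_2$ has exponent $\frac1{12}$. Ours are larger for every $n\ge2$; for $n=2$ they are $\frac2{11}$ and $\frac17$.
\end{rem}

The two lemmas below hold for all $1\le k\le n$. In the setting of Section \ref{levels}, we measure the roundness of $K_r$ by
\[
q(r)=\left(\frac{W_k(B_r)}{W_k(K_r)}\right)^{k+1}\frac{F(\zeta_0(K_r))}{F(r)}.
\]
By \eqref{af}, both factors belong to $(0,1]$.

\begin{lemma}\label{key}
Let $\Omega$ and $u$ be as in Section \ref{levels}, and let $\lambda_k(\Omega)\le(1+\eps)\Lambda$. Then
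\[
\int_{1/2}^1(1-q(r))\,dr\le C\eps.
\]
In particular, for every $0<s\le\frac14$ there is $r\in(1-2s,1-s)$ with $1-q(r)\le C\eps/s$.
\end{lemma}

\begin{proof}
Multiplying $u$ by a positive constant changes neither $K_r$ nor $q$. We choose the constant so that
\begin{equation}\label{norm}
\sup_{0<r\le1}\ \frac1{F(r)}\int_{B_r}w^k\,dx=1.
\end{equation}
This is possible because the quotient is positive, continuous, and tends to $M^k$ as $r\to0$. By \eqref{hl} and \eqref{norm}, the integral in \eqref{ode} is at most $F(\zeta_0(K_r))$. Dividing \eqref{ode} by \eqref{ball}, we get
\begin{equation}\label{slope}
|w'|\le(1+\eps)^{1/k}q^{1/k}\,|\varphi'|\qquad\text{in }(0,1).
\end{equation}
Set
\[
G=\int_{1/2}^1(1-q^{1/k})\,|\varphi'|\,dr\in[0,1],
\]
and integrate \eqref{slope} from $r$ to $1$. Since $q\le1$ and $\varphi\le1$, we find
\[
(1+\eps)^{-1/k}\,w\le\varphi\ \text{ in }B_1,\qquad
(1+\eps)^{-1/k}\,w\le\varphi-G\le(1-G)\varphi\ \text{ in }B_{1/2}.
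\]
As $(1-G)^k\le1-G$, it follows that for every $0<r\le1$
\[
\frac1{F(r)}\int_{B_r}w^k\,dx\le(1+\eps)\left(1-G\,\frac{F(\min\{r,1/2\})}{F(r)}\right)
\le(1+\eps)\left(1-G\,\frac{F(1/2)}{F(1)}\right).
\]
By \eqref{norm} the right-hand side is at least $1$, so $G\le\eps F(1)/F(1/2)$. The lemma follows, because $1-q\le k(1-q^{1/k})$ and $|\varphi'|\ge c$ on $[\frac12,1)$.
\end{proof}

The second lemma is purely geometric. It transfers roundness from a large convex subset to $\Omega$.

\begin{lemma}\label{geo}
Let $K\subset\Omega$ be bounded open convex sets, and let $s,\gamma>0$ be small. Suppose that
\[
\zeta_{k-1}(\Omega)=1,\qquad\zeta_{k-1}(K)\ge1-2s,\qquad\frac{\zeta_i(K)}{\zeta_j(K)}\ge1-\gamma\quad\text{for some }i<j.
\]
Then, after a translation, $B_{1-a}\subset\Omega\subset B_{1+b}$, where
\[
a=C\big(s+\gamma^{\frac2{n+3}}\big),\qquad b=C\big(s^{\frac2{n+1}}+\gamma^{\frac2{n+3}}\big).
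\]
\end{lemma}

\begin{proof}
Place the origin at the Steiner point of $K$, and let $z=\zeta_{n-1}(K)$. By \eqref{gs},
\[
B_{(1-\sigma)z}\subset K\subset B_{(1+\sigma)z},\qquad\sigma=C\gamma^{\frac2{n+3}}.
\]
Applying $\zeta_{k-1}$ gives $(1-\sigma)z\le1$ and $(1+\sigma)z\ge1-2s$. Hence
\[
B_{1-\eta}\subset K\subset B_{1+\eta},\qquad\eta=2s+4\sigma\le\tfrac12,
\]
which proves the inner inclusion.

Now let $x\in\Omega$ satisfy $|x|=1+3\eta+2h$, with $0<h\le\frac14$. By convexity, $\Omega$ contains the ball $\frac12(x+B_{1-\eta})$. This ball has radius at least $\frac14$ and reaches the distance $1+\eta+h$ from the origin. The half-space $\{y:y\cdot x>(1+\eta)|x|\}$ cuts from it a cap $A\subset B_2\setminus B_{1+\eta}$ of height $h$. The base of $A$ has radius at least $\sqrt h/2$, so $|A|\ge ch^{(n+1)/2}$.

Let $m=n-k+1$. For every $m$-dimensional subspace $E$, the set $A\cap E$ lies in $\Omega|E$ and does not meet $K|E\subset B_{1+\eta}$. By \eqref{kubota} and polar coordinates,
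\[
Cs\ge W_{k-1}(\Omega)-W_{k-1}(K)\ge\frac{\omega_n}{\omega_m}\int\Ha^m(A\cap E)\,dE
=\frac mn\int_A|y|^{m-n}\,dy\ge ch^{\frac{n+1}2}.
\]
Thus $h\le Cs^{2/(n+1)}$. Since $s$ is small, this rules out $h=\frac14$, and by convexity $\Omega$ has no points farther out either. The outer inclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ma}]
By scaling we may assume $R=1$. Given $0<s\le\frac14$, take $r$ as in Lemma \ref{key} and put $\rho=\zeta_0(K_r)$. Since $W_n$ is constant and $\varphi\ge\varphi(r)\ge cs$ in $B_r$,
\[
\frac{C\eps}s\ge1-q(r)=\frac1{F(r)}\int_{B_r\setminus B_\rho}\varphi^n\,dx\ge cs^n\Big(1-\frac\rho r\Big).
\]
Here $\rho/r=\zeta_0(K_r)/\zeta_{n-1}(K_r)$. Hence Lemma \ref{geo} applies to $K=K_r$ with $\gamma=C\eps/s^{n+1}$, provided that $s$ and $\gamma$ are small. Both choices below satisfy this condition.

The choice $s=\eps^{2/(3n+5)}$ gives $d_n(\Omega)\le a\le C\eps^{2/(3n+5)}$. The choice $s=\eps^{(n+1)/(n^2+3n+4)}$ gives $a+b\le C\eps^{2/(n^2+3n+4)}$, and we conclude by \eqref{sandwich}.
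\end{proof}

\section{The case of the $k$-Hessian operator, $1\le k\le n-1$}
\begin{theo}\label{hess}
Let $1\le k\le n-1$, let $\Omega$ satisfy \eqref{dom}, and assume that the eigenfunction in \eqref{eig} has convex level sets. If \eqref{small} holds with $\eps>0$ small, then
\[
d_k(\Omega)\le C\eps^{\frac2{n+5}},\qquad D_k(\Omega)+\frac{\delta_H(\Omega)}R\le C\eps^{\frac1{n+2}}.
\]
\end{theo}

\begin{rem}
The assumption on the level sets is the same as in \cite{DG}. It always holds for $k=1$ \cite{BL}. For $k=2$ it has recently been established in smooth uniformly convex domains \cite{LMQS}.
\end{rem}

\begin{rem}
The exponents in \cite[Theorem 4.1]{DG} are $\alpha$ for $d_k$ and $\frac{2\alpha}{n+3}$ for $D_k$ and $\delta_H$. There $\alpha$ is printed as the maximum of
\[
\alpha_1=\frac1{k+1},\qquad\alpha_2=\frac{2k}{(k+1)(n+3)}.
\]
It arises from bounding $\eps^{\alpha_1}+\eps^{\alpha_2}$ by $C\eps^\alpha$, so it should be the minimum. Since
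\[
\frac2{n+5}=\frac2{n+5}\,\alpha_1+\frac{n+3}{n+5}\,\alpha_2\ge\min\{\alpha_1,\alpha_2\},
\]
Theorem \ref{hess} contains the corrected bound on $d_k$. It contains the bounds on $D_k$ and $\delta_H$ under either reading, because $\alpha_1,\alpha_2\le\frac12$ gives $\frac{2\alpha}{n+3}<\frac1{n+2}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{hess}]
Assume $R=1$. Given $0<s\le\frac14$, take $r$ as in Lemma \ref{key}. Since $k<n$,
\[
1-\frac{C\eps}s\le q(r)\le\left(\frac r{\zeta_k(K_r)}\right)^{(n-k)(k+1)}\le\frac{\zeta_{k-1}(K_r)}{\zeta_k(K_r)}.
\]
Hence Lemma \ref{geo} applies to $K=K_r$ with $\gamma=C\eps/s$, provided that $s$ and $\gamma$ are small. The choice $s=\eps^{2/(n+5)}$ gives $d_k(\Omega)\le a\le C\eps^{2/(n+5)}$. The choice $s=\eps^{(n+1)/(2n+4)}$ gives $a+b\le C\eps^{1/(n+2)}$, and we conclude by \eqref{sandwich}.
\end{proof}

\begin{rem}
In both theorems, $R_\Omega/r_\Omega-1=(D_k+d_k)/(1-d_k)$ satisfies the same bound as $D_k$. We do not claim that the exponents are optimal. For $k=1$, a better one for $d_1$ is found in \cite{HN}.
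\end{rem}

\begin{rem}\label{counter}
For $k=1$, the printed value $\alpha=\max\{\alpha_1,\alpha_2\}$ would give $d_1(\Omega)\le C\sqrt\eps$. We show that this fails for $n\ge4$. For small $h>0$, let $T=B_1\cap\{|x_n|<1-h\}$. Let $L$ be the Lipschitz constant of $\varphi$, and put
\[
\psi=\min\{\varphi,\ 2L(1-h-|x_n|)\}\quad\text{in }T.
\]
Then $\psi$ vanishes on $\partial T$ and $|D\psi|\le2L$. Since $\varphi\le L(1-|x_n|)$, we have $\psi=\varphi$ where $|x_n|\le1-2h$. The rest of $B_1$ has volume $O(h^{(n+1)/2})$. Testing the Dirichlet quotient with $\psi$, we get $\lambda_1(T)\le(1+Ch^{(n+1)/2})\Lambda$.

Choose $\Omega$ satisfying \eqref{dom} with $T\subset\Omega\subset(1+h^n)T$. Its eigenfunction has convex level sets by \cite{BL}. Moreover,
\[
\lambda_1(\Omega)\le\lambda_1(T),\qquad R=1+O(h^{(n+1)/2}),\qquad r_\Omega\le(1+h^n)(1-h).
\]
So \eqref{small} holds with $\eps=Ch^{(n+1)/2}$, while $d_1(\Omega)\ge h/2$. For $n\ge4$, therefore, $d_1(\Omega)/\sqrt\eps\to\infty$ as $h\to0$.
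\end{rem}

\end{document}
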